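\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\einf}{ess\,inf}

\begin{document}
\begin{center}
{\bf\Large On the De Giorgi--Nash theorem for subdiffusion equations of space-dependent order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.7em}

\begin{abstract}
We study time-fractional diffusion equations with measurable coefficients whose order $\al(x)$ depends on the position. If $\al$ has modulus of continuity $1/\log(1/r)$, we prove that bounded weak solutions are H\"older continuous and, in one space dimension, that globally nonnegative ones satisfy the Harnack inequality. In dimensions $N\ge3$ the power of the logarithm is optimal: for every $\theta<1$ we construct an order with modulus $1/\log^\theta(1/r)$ and a bounded weak solution with an interior discontinuity. In particular, the De Giorgi--Nash theorem fails for measurable, and even for continuous, orders.
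\end{abstract}

\section{Introduction and main results}

The theorem of De Giorgi and Nash asks for no regularity of the coefficients of a parabolic equation. The same is true for equations with a fractional time derivative of fixed order. In a heterogeneous medium, however, the order is itself a coefficient (see \cite{CGS,FF}), and one is led to the equation
\begin{equation}\label{eq}
\partial_t^{\al(x)}(u-u_0)-\dv\big(A(t,x)Du\big)=0,\quad t\in(0,T),\ x\in\Omega .
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $u_0$ is the initial datum, and
\[
\partial_t^{\al(x)}v=\partial_t\int_0^t k(t-s,x)v(s,x)\,ds,\qquad k(s,x)=\frac{s^{-\al(x)}}{\Gamma(1-\al(x))}.
\]
For orders that are merely measurable, Kian, Soccorsi and Yamamoto \cite{KSY} proved well-posedness in the autonomous case, and Van Bockstal \cite{VB} treated time-dependent coefficients. To our knowledge it has remained open whether the De Giorgi--Nash theorem holds for \eqref{eq}, and whether it requires any regularity of $\al$. We show that it does require some, and we determine the critical power of the logarithm in the modulus of continuity when $N\ge 3$.

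Let us recall what is known. For constant order, Zacher proved the weak Harnack inequality \cite{Zw} and H\"older continuity \cite{Zh}. These results were extended to distributed orders and to general kernels independent of $x$ in \cite{KRZ1,KRZ2}. Equations that are also non-local in space were studied in \cite{ACV,Al}. As explained in \cite{Al}, the method of \cite{ACV} allows $x$-dependent memory kernels that are comparable to one fixed power. The recent partial Schauder estimates in \cite{CR} also concern a fixed order. The full Harnack inequality fails for $N\ge2$ \cite{DKSZ}, and Ryszewska and Zacher \cite{RZ} proved it for $N=1$. The idea in \cite{RZ}, which adapts the work of Kassmann and Weidner \cite{KW} on spatial tails, is to keep the past of the solution as a source term in the equation. This \emph{history term} is bounded by the infimum of the solution at later times, and in one dimension it controls the supremum.

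Our positive results rest on this idea. It suits \eqref{eq} because the history term is formed separately at each point $x$, so that the kernels at different points need not be compared. We assume throughout:
\begin{itemize}
\item[{\bf (H1)}] $A\in L_\infty(\Omega_T;\R^{N\times N})$ and $|A|\le\Lambda$, where $\Omega_T=(0,T)\times\Omega$.
\item[{\bf (H2)}] $(A\xi|\xi)\ge\nu|\xi|^2$ a.e.\ in $\Omega_T$ for all $\xi\in\R^N$, with $\nu>0$.
\item[{\bf (H3)}] $\al$ is measurable, $0<\al_0\le\al\le\al_1<1$, and $u_0\in L_\infty(\Omega)$.
\end{itemize}
A \emph{bounded weak solution} is a function $u\in L_\infty(\Omega_T)\cap L_2((0,T);H^1(\Omega))$ that satisfies \eqref{eq} in the sense of distributions. For $\theta>0$ we consider the condition
\begin{equation}
|\al(x)-\al(y)|\le L\Big[\log\Big(e+\frac1{|x-y|}\Big)\Big]^{-\theta},\quad x\neq y\in\Omega. \tag{L$_\theta$}
\end{equation}

\begin{theorem}\label{holder}
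Let $N\ge1$ and assume {\rm(H1)--(H3)} and {\rm(L$_1$)}. There is $\kappa=\kappa(N,\nu,\Lambda,\al_0,\al_1,L)>0$ such that every bounded weak solution of \eqref{eq} satisfies
\[
\|u\|_{C^\kappa(Q')}\le C\big(\|u\|_{L_\infty(\Omega_T)}+\|u_0\|_{L_\infty(\Omega)}\big)
\]
for each compact $Q'\subset\Omega_T$. The constant $C$ depends only on the same data and on the distance of $Q'$ from $\partial\Omega_T$.
\end{theorem}

Our main result is that (L$_1$) cannot be replaced by (L$_\theta$) for any $\theta<1$, even if one asks only for continuity.

\begin{theorem}\label{counter}
Let $N\ge3$ and $\theta\in(0,1)$. There exist a bounded domain $\Omega\subset\R^N$ containing $0$, an order $\al:\Omega\to[\frac12,\frac34]$ satisfying {\rm(L$_\theta$)}, a measurable function $a:(0,2)\times\Omega\to\{1,\Lambda\}$ with $\Lambda=\Lambda(\theta)>1$, and a weak solution $0\le u\le1$ of \eqref{eq} with $T=2$, $A=aI$ and $u_0=0$, such that the essential oscillation of $u$ is at least $\frac12$ in every neighbourhood of $(1,0)$.
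\end{theorem}

For $N=3$ the domain is a ball, $\al$ is locally Lipschitz away from the origin, and the boundary values of $u$ are a smooth function of $t$ alone. Finally, the theorem of \cite{RZ} carries over to bounded solutions with variable order.

\begin{theorem}\label{harnack}
Let $N=1$ and assume {\rm(H1)--(H3)} and {\rm(L$_1$)}. Let $0<r\le1$, $\tau=r^{2/\al(x_0)}$ and $(t_0,t_0+4\tau)\times B(x_0,2r)\subset\Omega_T$. Let $u$ be a bounded weak solution of \eqref{eq} with $u\ge0$ in $(0,t_0+4\tau)\times B(x_0,2r)$ and $u_0\ge0$ in $B(x_0,2r)$. Then
\[
\esup_{(t_0+\tau,t_0+2\tau)\times B(x_0,r)}u\le C\einf_{(t_0+3\tau,t_0+4\tau)\times B(x_0,r)}u,\qquad C=C(\nu,\Lambda,\al_0,\al_1,L).
\]
\end{theorem}

\begin{remark}
Conditions like (L$_1$) are familiar from variable exponent problems \cite{Zhi} and from jump operators of variable order \cite{BK}. The closest relative of Theorem \ref{counter} that we know is the discontinuous harmonic function of Barlow, Bass, Chen and Kassmann \cite{BBCK}, for a jump kernel in space that lies between two different powers. In \eqref{eq} the spatial operator is local and uniformly elliptic, and our construction is different. We do not know whether (L$_1$) can be weakened when $N\le2$.
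\end{remark}

The example can be pictured in terms of a diffusing particle whose clock, which we call its \emph{age}, advances by jumps. Near the origin we place small targets where the order is larger, so that a particle that hits one becomes much older. An old particle hits a target of relative radius $\rho$ with probability of order $\rho$. Around each target we let the order increase steeply inwards. The age of a young particle then records how close it has come, and $a(t,x)$ uses this record to hold it back from escaping. Its chance of hitting the target rises to $\rho^\gamma$, with $\gamma$ small. After about $\rho^{-2\gamma}$ targets, nearly all young particles and almost no old ones have been hit, and the two groups have exchanged roles. Repeating this, the groups stay apart through infinitely many scales. The mechanism resembles a Brownian ratchet \cite{Re}, and steering a diffusion by a bounded change of coefficients goes back to Lyons \cite{Ly}. The proof itself uses only explicit barriers.

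Section 2 collects the tools. Section 3 contains a De Giorgi lemma for subsolutions. In Section 4 we estimate the history term and prove Theorems \ref{holder} and \ref{harnack}. Theorem \ref{counter} is proved in Section 5.

\section{Preliminaries}
\subsection{Iterations and embedding}
We write $B_R=B(0,R)$. Two standard iteration lemmas will be used.

\begin{lemma}\label{iter}
{\rm(a) \cite[Lemma V.3.1]{Gi}} Let $m\ge0$ be bounded on $[0,\frac12]$ and suppose that $m(\varrho')\le\frac34m(\varrho)+E(\varrho-\varrho')^{-p}$ whenever $\varrho'<\varrho$. Then $m(0)\le C(p)E$.

{\rm(b) \cite[Lemma II.5.6]{LSU}} If $0\le y_{n+1}\le Eb^ny_n^{1+\delta}$ with $b>1$, $\delta>0$, and $y_0\le E^{-1/\delta}b^{-1/\delta^2}$, then $y_n\to0$.
\end{lemma}

Let $I$ be an interval of length $5$. There is $q=q(N,\al_0)>2$ such that, for $w\in L_2(I;H^1_0(B_2))$,
\begin{equation}\label{emb}
\|w\|_{L_q(I\times B_2)}^2\le C\int_I\!\int_{B_2}|Dw|^2+C\int_{B_2}\!\int_I\!\int_I\frac{|w(t,x)-w(t',x)|^2}{|t-t'|^{1+\al_0}}\,dt\,dt'dx .
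\end{equation}
Indeed, by Sobolev's inequality in $x$ the right-hand side controls the norm of $L_2(I;L_{q_1})$ for some $q_1>2$. By the embedding $H^{\al_0/2}(I)\hookrightarrow L_{q_0}(I)$, $q_0=2/(1-\al_0)$, and Minkowski's inequality, it also controls the norm of $L_{q_0}(I;L_2)$. H\"older's inequality gives \eqref{emb}.

\subsection{Properties of the kernels}
We extend solutions by $u=u_0$ for $t\le0$. Then \eqref{eq} reads $\cP u=0$, where
\[
\cP u=\cD u-\dv(ADu),\qquad \cD u(t,x)=\int_0^\infty\big(u(t,x)-u(t-s,x)\big)K(s,x)\,ds,
\]
and $K=-\partial_sk$. This kernel has the form
\begin{equation}\label{kernel}
K(s,x)=b(x)s^{-1-\al(x)},\qquad b_0^{-1}\le b\le b_0 .
\end{equation}
In Sections 2--4 we allow any kernel \eqref{kernel} and put $k(s,x)=\int_s^\infty K(s',x)\,ds'$. Constants there depend only on $N,\nu,\Lambda,\al_0,\al_1,b_0$, unless stated otherwise.

The substitution $t=t_0+\tau t'$, $x=x_0+rx'$ replaces $b$ by $r^2\tau^{-\al}b$. If $r\le1$, $\tau=r^{2/\al(x_0)}$ and (L$_1$) holds, then
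\begin{equation}\label{scale}
\big|\log(r^2\tau^{-\al(x)})\big|=\frac{2|\al(x)-\al(x_0)|}{\al(x_0)}\log\frac1r\le C(\al_0,L),\qquad |x-x_0|\le2r .
\end{equation}
So \eqref{kernel} holds on $B_2$ after rescaling, with $b_0$ independent of $x_0$ and $r$. This is our only use of (L$_1$).

Fix $x$, and let $w$ be bounded and Lipschitz in $t$. For convex $H\in C^1$ we have
\begin{equation}\label{convex}
H'(w)\cD w\ge\cD H(w),\qquad w_+\cD w\ge w_+\cD w_+ .
\end{equation}
Since $|\int_{t_1}^{t_2}(w(t)-w(t-s))\,dt|\le2\|w\|_\infty\min\{s,t_2-t_1\}$, we also have
\begin{equation}\label{mean}
\Big|\int_{t_1}^{t_2}\cD w\,dt\Big|\le C\|w\|_\infty\qquad\text{if }0<t_2-t_1\le5 .
\end{equation}
Suppose that $w$ vanishes for large negative $t$. Integrating $2w\cD w=\cD(w^2)+\int_0^\infty(w(t)-w(t-s))^2K\,ds$ and using $\int_{-\infty}^{t_2}\cD(w^2)\,dt=\int_{-\infty}^{t_2}w^2k(t_2-t)\,dt\ge0$, we obtain
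\begin{equation}\label{energy}
2\int_{-\infty}^{t_2}w\,\cD w\,dt\ge\iint_{t'<t<t_2}\big(w(t)-w(t')\big)^2K(t-t',x)\,dt'dt .
\end{equation}

\subsection{Regularisation, the history term and comparison}
Let $Q=(t_1,t_2)\times U$ with $U$ bounded and open. The statement $\cP w\le f$ in $Q$ always refers to a function $w$ that is bounded on $(-\infty,t_2)\times U$ and has $Dw\in L_2(Q)$. It is meant in the sense of distributions. Let $w_\delta$ be the mollification in time with a kernel supported in $(-\delta,\delta)$. As $\cD$ commutes with translations in time, for $t_1+\delta<t<t_2-\delta$ and $0\le\psi\in H_0^1(U)$ we get
\begin{equation}\label{reg}
\int_U\big(\psi\,\cD w_\delta+((ADw)_\delta|D\psi)\big)\,dx\le\langle f,\psi\rangle ,
\end{equation}
provided $f\in H^{-1}(U)$ does not depend on $t$. Cutting off the past produces the history term:
\begin{equation}\label{hist}
\cP\big(w\mathbf 1_{\{t>t_1\}}\big)=\cP w+\int_{-\infty}^{t_1}w(s,x)K(t-s,x)\,ds\qquad\text{in }Q .
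\end{equation}

\begin{lemma}\label{comp}
Let $\cP w\le0$ in $Q$. Suppose that $w\le0$ in $(-\infty,t_1]\times U$ and $w_+(t,\cdot)\in H_0^1(U)$ for a.a.\ $t\in(t_1,t_2)$. Then $w\le0$ in $Q$.
\end{lemma}
\begin{proof}
Take $\psi=z:=(w_\delta)_+$ in \eqref{reg} and integrate over $(t_1+\delta,t_3)$, where $t_3<t_2$. We have $z=0$ for $t\le t_1-\delta$ and $|\cD z|\le C\delta^{-\al_1}$. By \eqref{convex} and \eqref{energy}, the term containing $\cD$ is therefore at least $-C\delta^{1-\al_1}$. Letting $\delta\to0$ gives $Dw_+=0$, hence $w_+=0$.
\end{proof}

\begin{lemma}\label{exist}
Let $g:\R\to[0,1]$ be smooth with $g=0$ on $(-\infty,0]$. Then \eqref{eq} with $u_0=0$ has a weak solution with $0\le u\le1$ and $u-g\in L_2((0,T);H^1_0(\Omega))$.
\end{lemma}
\begin{proof}
Let $\cD_n$ have the kernel $K\mathbf 1_{\{s>1/n\}}$. Put $u_n=0$ for $t\le0$. On consecutive time intervals of length $1/n$, solve for each $t$ the elliptic problem
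\[
k(1/n,x)u_n-\dv(ADu_n)=\int_{1/n}^\infty u_n(t-s,x)K(s,x)\,ds,\qquad u_n-g(t)\in H_0^1(\Omega).
\]
The elliptic maximum principle gives $0\le u_n\le1$. Test with $u_n-g$ and use \eqref{energy}, which holds for $\cD_n$ and bounded functions. This yields $\nu\iint|Du_n|^2\le\iint|\cD_ng|\le C$. Any weak limit of $(u_n)$ is the required solution.
\end{proof}

\section{Estimates for subsolutions}
The next lemma is De Giorgi's first lemma; compare \cite{Zh,ACV} for constant order. The order is only assumed to be measurable.

\begin{lemma}\label{DG}
There are $c_1,p>0$ with the following property. Let $0<\ve\le\frac12$, $1\le R\le2$, $\ve<t_2-t_1\le4$ and $Q=(t_1,t_2)\times B_R$. Suppose that $v\le1$ in $(-\infty,t_2)\times B_R$ and $\cP v\le\dv F$ in $Q$, where $F=F(x)$ and $|F|\le1$. If $|\{v>0\}\cap Q|\le c_1\ve^p$, then $v\le\frac12$ in $(t_1+\ve,t_2)\times B_{R-\ve}$.
\end{lemma}
\begin{proof}
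Put $\ve_n=(1-2^{-n})\ve$, $l_n=(1-2^{-n})/2$, $Q_n=(t_1+\ve_n,t_2)\times B_{R-\ve_n}$ and $y_n=|\{v>l_n\}\cap Q_n|$. Choose $0\le\zeta\le1$ with Lipschitz constant $C2^n/\ve$, equal to $1$ on $Q_{n+1}$ and equal to $0$ near and beyond the bottom and the lateral boundary of $Q_n$. Let $z=(v_\delta-l_n)_+\le1$ and $w=\zeta z$. By \eqref{convex},
\begin{align*}
\zeta^2z\,\cD v_\delta&\ge w\,\cD w-w\int_0^\infty\big(\zeta(t)-\zeta(t-s)\big)z(t-s)K(s,x)\,ds\\
&\ge w\,\cD w-C2^n\ve^{-1}w .
\end{align*}
Take $\psi=\zeta^2z$ in \eqref{reg}, integrate up to a time $t_3<t_2$, and apply \eqref{energy}. Let $\delta\to0$ and then $t_3\to t_2$, using Fatou's lemma. By (H1), (H2) and Young's inequality, $w=\zeta(v-l_n)_+$ satisfies
\[
\int_{-\infty}^{t_2}\!\int|Dw|^2+\int\!\iint_{t'<t<t_2}\big(w(t)-w(t')\big)^2K(t-t',x)\le C4^n\ve^{-2}y_n .
\]
Since $K(s,x)\ge cs^{-1-\al_0}$ for $s\le5$, we may apply \eqref{emb} with $I=(t_2-5,t_2)$. On $\{v>l_{n+1}\}\cap Q_{n+1}$ we have $w\ge2^{-n-2}$. Hence $y_{n+1}\le C(16^n\ve^{-2}y_n)^{q/2}$, and Lemma \ref{iter}(b) finishes the proof.
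\end{proof}

\section{The history term and the infimum}
A nonnegative history gives a time-independent source in \eqref{hist}. We show by a logarithmic estimate of Moser type that such a source forces a lower bound. This plays the role of the improved weak Harnack inequality in \cite{RZ}.

\begin{lemma}\label{pos}
Let $h\ge0$ be a bounded function supported in $\overline{B}_{3/2}$, and suppose that
\begin{equation}\label{poinc}
\int_{B_{3/2}}f^2\le P\int_{B_{3/2}}\big(|Df|^2+f^2h\big)\qquad\text{for all }f\in H^1(B_{3/2}).
\end{equation}
There is $\ve_0\in(0,\frac12)$, depending only on $P$ and the data, such that the following holds. If $u\ge0$ in $(-\infty,t_1+2)\times B_2$ and $\cP u\ge h-\ve_0$ in $(t_1,t_1+2)\times B_2$, then $u\ge\ve_0$ in $(t_1+1,t_1+2)\times B_1$.
\end{lemma}
\begin{proof}
Put $\bar u=u+\ve_0$, $\lambda=\log(1/\ve_0)$ and $f=(\log(1/\bar u))_+$. Let $H(y)=y-1-\log y$ for $0<y\le1$ and $H(y)=0$ for $y\geq 1$. Then $H$ is convex and $0\le H(\bar u_\delta)\le\lambda$. Choose $\eta\in C_0^\infty(B_2)$ with $\eta=1$ on $B_{3/2}$. We test the regularised inequality with
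\[
\psi=-\eta^2H'(\bar u_\delta)=\eta^2(1/\bar u_\delta-1)_+
\]
and integrate over $(t_1+\delta,t_1+2-\delta)$. By \eqref{convex} and \eqref{mean}, $\iint\psi\,\cD u_\delta\le C\lambda$. Also $\ve_0\psi\le\eta^2$. In the limit $\delta\to0$ we obtain
\[
\iint\eta^2\big(\nu|Df|^2+h(1/\bar u-1)_+\big)\le C\lambda+C+C\iint|\eta||D\eta||Df| .
\]
Now $f^2\le(1/\bar u-1)_+$. Hence Young's inequality and \eqref{poinc} give $\iint_Qf^2\le CP\lambda$, where $Q=(t_1,t_1+2)\times B_{3/2}$. For small $\ve_0$ it follows that $|\{u<2\ve_0\}\cap Q|\le CP/\lambda$.

The function $v=1-u/(2\ve_0)$ satisfies $v\le1$ and $\cP v\le\frac12=\dv(x/(2N))$. If $\ve_0$ is small enough, Lemma \ref{DG} applies with $\ve=\frac12$ and gives $v\le\frac12$ in $(t_1+1,t_1+2)\times B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
Fix $(t_0,x_0)\in\Omega_T$ and put
\[
Q_n=(t_0-r_n^{2/\al(x_0)},t_0)\times B(x_0,r_n),\qquad r_n=\mu^nr_0 .
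\]
Here $r_0\le1$ is such that $Q_0\subset\Omega_T$, and $\mu\le\frac12$ is chosen below. Let $S=\|u\|_\infty+\|u_0\|_\infty>0$. We construct nested intervals $[m_n,M_n]$ of length $2S(1-\ve_0)^n$ that contain the values of $u$ on $Q_n$, starting from $[-S,S]$.

Suppose this has been done up to the index $n$. Rescale so that $Q_{n+1}$ becomes $(-1,0)\times B_1$, recall \eqref{scale}, and let $\omega=\mu^{-2/\al(x_0)}\ge\mu^{-2}$. Let $v$ be one of the functions $(u-m_n)/(M_n-m_n)$ and $(M_n-u)/(M_n-m_n)$, chosen so that its mean over $(-3,-2)\times B_1$ is at least $\frac12$. For $x\in B_2$ and $t<0$ we have $0\le v\le1$ if $t>-\omega$, and $v\ge-2^j$ if $t>-\omega^{j+1}$, $j\ge1$. By \eqref{hist}, in $(-2,0)\times B_2$,
\[
\cP\big(v\mathbf 1_{\{t>-2\}}\big)\ge h(x)-C\sum_{j\ge1}2^j\mu^{2\al_0j},\qquad h=c\,\mathbf 1_{B_1}\int_{-3}^{-2}v(s,\cdot)\,ds .
\]
Since $0\le h\le c$ and $\int h\ge c|B_1|/2$, Poincar\'e's inequality gives \eqref{poinc} with $P$ depending only on the data. Take $\ve_0$ from Lemma \ref{pos}, and then $\mu$ so small that the subtracted term is at most $\ve_0$. The lemma yields $v\ge\ve_0$ in $(-1,0)\times B_1$, which completes the induction.

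Finally, $Q_n$ contains $(t_0-r_n^{2/\al_0},t_0)\times B(x_0,r_n)$, and $\ve_0,\mu$ do not depend on $(t_0,x_0)$. The H\"older estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{harnack}]
By \eqref{scale} we may assume $t_0=0$, $x_0=0$ and $r=\tau=1$. Put
\[
h(x)=\mathbf 1_{B_{3/2}}(x)\int_{-\infty}^2u(s,x)K(4-s,x)\,ds,\qquad\cH=\int h\,dx .
\]
By \eqref{hist}, $\cP(u\mathbf 1_{\{t>2\}})\ge h$ in $(2,4)\times B_2$. As $N=1$, every probability density satisfies \eqref{poinc} with an absolute constant. If $\cH>0$, we apply Lemma \ref{pos} to $u\mathbf 1_{\{t>2\}}/\cH$ and obtain $\ve_0\cH\le\einf_{(3,4)\times B_1}u$. For $\cH=0$ this is trivial.

It remains to bound the supremum by $\cH$. For $0\le\varrho\le\frac12$ let $m(\varrho)$ be the essential supremum of $u$ on $(1-\varrho,2)\times B_{1+\varrho}$. Let $\varrho'<\varrho$ and $\ve=(\varrho-\varrho')/2$, and suppose that $m(\varrho)>0$. Put
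\[
v=2u\mathbf 1_{\{t>1-\varrho\}}/m(\varrho)-1\le1,\qquad Q=(1-\varrho+\ve,2)\times B_{1+\varrho}.
\]
For $t\in(\frac12,2)$ and $s\le t-\ve$ we have $K(t-s,x)\le C\ve^{-2}K(4-s,x)$. So \eqref{hist} gives $\cP v\le C\ve^{-2}h/m(\varrho)$ in $Q$. In one dimension the right-hand side is the derivative of a function $F$ with $|F|\le C\ve^{-2}\cH/m(\varrho)$. Moreover, $|\{v>0\}\cap Q|\le C\cH/m(\varrho)$ by Chebyshev's inequality. If $m(\varrho)\ge C\ve^{-p-2}\cH$ with $C$ large, Lemma \ref{DG} shows that $m(\varrho')\le\frac34m(\varrho)$. In every case, therefore,
\[
m(\varrho')\le\tfrac34m(\varrho)+C(\varrho-\varrho')^{-p-2}\cH .
\]
Lemma \ref{iter}(a) gives $m(0)\le C\cH$.
\end{proof}

\section{A discontinuous solution}
It suffices to prove Theorem \ref{counter} for $N=3$, since further variables can be added trivially. Fix $\gamma\in(0,\frac15)$ with $\theta(1+5\gamma)\le1$. In this section $c$ and $C$ are positive constants depending only on $\gamma$. We use the \emph{age} $\sigma=1-t$ as a variable. Then $-\cP$ becomes
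\[
\cL w=\dv(aDw)+\cJ w,\qquad\cJ w(\sigma,x)=\int_0^\infty\big(w(\sigma+s,x)-w(\sigma,x)\big)K(s,x)\,ds .
\]
By Lemma \ref{comp}, a solution $v$ lies below a function $E$ with $\cL E\le0$ in $(\sigma',\sigma'')\times U$, provided $v\le E$ on the lateral boundary and for $\sigma\ge\sigma''$. All orders below lie in $[\frac12,\frac34]$, and we fix $\beta_0\ge1$ such that $\beta_0^{-1}\le\al/\Gamma(1-\al)\le\beta_0$ on this interval.

\subsection{The basic barrier}
Let $r$ be the distance from a fixed point of $\R^3$. For $\sigma\geq0$ put $z=r(1+\sigma)^{1/M}$.

\begin{lemma}\label{ratchet}
There are $\Lambda>1$ and $M\ge4$, depending only on $\gamma$, with the following property. Let $0<\rho<1$, and let $V$ be a bounded open subset of $\{r>\rho\}$. On $V$ let $a=\Lambda$ if $z\le2$ and $a=1$ otherwise. Suppose that, on $V\cap\{r<8\}$,
\begin{equation}\label{rk}
K(s,x)=\beta(x)\,r^{-2-M\al(x)}s^{-1-\al(x)},\qquad\beta\le\beta_0,\qquad\beta\ge\beta_0^{-1}\ \text{ if }r\le1 .
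\end{equation}
Then there is a Lipschitz function $0\le w\le1$ with $\cL w\ge0$ in $(0,\infty)\times V$, such that $w=0$ for $r\ge8$, and $w\ge c\rho^\gamma$ for $r\le5$, $\sigma\le1$.
\end{lemma}
\begin{proof}
Choose $0\le\omega\in C^2([0,2])$ that is constant on $[0,\frac14]$ and equals $z^{-2}$ on $[\frac12,2]$. Take $\delta\in(0,1)$ with $\delta|z\omega'|\le\gamma/2$. Define
\[
\phi=1+\delta\omega\ \text{ on }[0,2],\qquad\phi=c_2(z^{-2}-\tfrac1{64})\ \text{ on }[2,8],\qquad\phi=0\ \text{ on }[8,\infty),
\]
where $c_2$ makes $\phi$ continuous, and put $\Lambda=c_2/\delta$. Then $z^2a\phi'=-2c_2/z$ on all of $(\frac12,8)$, and this function jumps upwards at $z=8$. The function $\psi=z^\gamma\phi$ satisfies $z\psi'\ge\frac\gamma2z^\gamma$ on $(0,2)$. With $c_3=1/\max\psi$ let
\[
w=c_3\rho^\gamma(1+\sigma)^{\gamma/M}\phi(z)=c_3(\rho/r)^\gamma\psi(z).
\]
The stated bounds on $w$ are immediate, because $5\cdot2^{1/M}<6$. For $z\ge8$ we have $\cJ w=0$, and the kink at $z=8$ contributes a nonnegative measure to $\cL w$. For $z<8$ we have $r<8$, and
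\begin{gather*}
\cL w=c_3\rho^\gamma r^{-\gamma-2}\Big[z^\gamma(z^2a\phi')'+\beta z^{-M\al}I\Big],\\
I=\int_0^\infty\big(\psi(z(1+s)^{1/M})-\psi(z)\big)\frac{ds}{s^{1+\al}} .
\end{gather*}
In the rest of this proof the constants do not depend on $M$.

Let $z\le\frac32$ and $s_z=(2/z)^M-1\ge2$. The difference in $I$ is nonnegative for $s\le s_z$, at least $cz^\gamma/M$ for $1\le s\le2$, and at least $-Cz^\gamma$ for $s>s_z$. Thus, for large $M$,
\[
I\ge z^\gamma\big(c/M-C(3/4)^{M/2}\big)\ge c'z^\gamma/M .
\]
On $(0,\frac14)$ and $(\frac12,\frac32]$ both terms in the square bracket are therefore nonnegative. On $[\frac14,\frac12]$ we have $r\le1$, so the bracket is at least $-C+c2^{M/2}/M$.

For $\frac32<z<8$ the difference in $I$ is bounded in modulus by $C\min\{1,s\}$. So $|I|\le C$, and the bracket is at least $c-C(2/3)^{M/2}$. A large $M$ makes it nonnegative in all cases.
\end{proof}

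\subsection{The coefficients}
For $\ell\ge2$ put
\[
\rho_\ell=\ell^{-2},\qquad m_\ell=\lceil\ell^{4\gamma}\rceil,\qquad n_\ell=m_2+\dots+m_\ell,\qquad n_1=0 .
\]
These numbers divide the positive integers into blocks $P_\ell=\{j:n_{\ell-1}<j\le n_\ell\}$. Define radii and ages by $R_0=1$ and
\begin{gather*}
R_j=\rho_\ell^{(M+24)/4}R_{j-1}\quad(j\in P_\ell),\qquad\sigma_j=R_{j-1}^4,\\
\Theta_\ell=\rho_\ell^{10}\sigma_{n_{\ell-2}},\qquad\Theta_\ell^-=\rho_\ell^5\Theta_\ell,\qquad\Theta_\ell^+=\rho_\ell^{-8}\Theta_\ell .
\end{gather*}
We use only blocks with $\ell>\ell_0$, where $\ell_0$ is large depending on $\gamma$. Since $\rho_{\ell-2}/\rho_\ell\to1$, we have $\sigma_{j-1}\ge\rho_\ell^{-M-8}\sigma_j$ for $j\in P_\ell$, and
\begin{equation}\label{order}
\Theta_\ell^-\ge\rho_\ell^{-M-8}\sigma_j\quad\text{for all }j>n_{\ell-2},\qquad(m_\ell+m_{\ell-1}+1)\Theta_\ell^+\le\sigma_{n_{\ell-2}} .
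\end{equation}

Let $\Omega=B(0,R_{n_{\ell_0}})$. For $\ell>\ell_0$ and $j\in P_\ell$ write $\rho=\rho_\ell$ and $r=|x-4R_je_1|/R_j$. We call $\{r<2\}$ the $j$-th \emph{site} and $\{r\le\rho\}$ its \emph{target}. The sites are disjoint. Define $\hat\al(r)$, for $\rho\le r\le8$, and $\check\al$ by
\[
(\sigma_jr^{-M})^{\hat\al(r)}=(R_jr)^2,\qquad\Theta_\ell^{\check\al}=(R_j\rho)^2 .
\]
Since $(R_jr)^4\le\sigma_jr^{-M}\le\Theta_\ell<1$, we have $\hat\al\ge\frac12$ and $\check\al\ge\hat\al(\rho)$. On the site we set
\[
\al=\begin{cases}\check\al,&r\le\rho-\rho^2,\\ \hat\al(r),&\rho\le r\le1,\\ \frac12+(2-r)(\hat\al(r)-\frac12),&1\le r\le2,\end{cases}
\]
and interpolate linearly in $r$ on $[\rho-\rho^2,\rho]$. Outside the sites we set $\al=\frac12$. Finally, let $a=\Lambda$ at those points where, for some site $j$,
\[
0<\sigma\le(2/\rho)^M\sigma_j\qquad\text{and}\qquad r(1+\sigma/\sigma_j)^{1/M}\le2,
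\]
and let $a=1$ elsewhere. On each site, $a$ is a nonincreasing function of $r$.

Let us check (L$_\theta$). For $j\in P_\ell$ the number $\log(1/R_j)$ is comparable to $\ell^{1+4\gamma}\log\ell$. The logarithms of $\sigma_jr^{-M}$ and $\Theta_\ell$ differ from $4\log R_j$ by $O(\ell^{4\gamma}\log\ell)$. Hence $\al=\frac12+O(1/\ell)$ on the site. In particular $\al\le\frac34$, and
\[
|\al(x)-\tfrac12|\le C\big(\log(1/|x|)\big)^{-\theta},\qquad|D\al(x)|\le C|x|^{-2}.
\]
The second bound holds because $|D\al|\le C\rho^{-2}R_j^{-1}$ on the site. For small $|x-y|$, we use the first bound if $|x|\le2|x-y|^{1/3}$ and the second otherwise. This proves (L$_\theta$).

Let $g$ be a smooth function of the age with values in $[0,1]$, equal to $1$ for $\sigma\le\sigma_{n_{\ell_0}}$ and to $0$ for $\sigma\ge2\sigma_{n_{\ell_0}}$. Let $u$ be the solution given by Lemma \ref{exist} with $T=2$. By Theorem \ref{holder}, $u$ is continuous at interior points with $x\ne0$. On $\partial\Omega$ its values are understood to be $g$.

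\subsection{Crossing one annulus}
Let $v$ be $u$ or $1-u$, and fix $\ell>\ell_0$. For $j\ge n_{\ell_0}$ we measure $v$ at young and at old ages:
\begin{align*}
Y_j&=\sup\{v:\ |x|=R_j,\ 0<\sigma\le\sigma_j\},\\
O_j&=\sup\{v:\ |x|=R_j,\ \Theta_\ell^-\le\sigma\le(n_\ell-j+1)\Theta_\ell^+\}\qquad(n_{\ell-2}\le j\le n_\ell).
\end{align*}

Let $j\in P_\ell\cup P_{\ell-1}$ with $j>n_{\ell_0}$, and let $\rho$ belong to the block containing $j$. Thus $\rho$ is comparable to $\rho_\ell$. We measure lengths in units of $R_j$ and ages in units of $\sigma_j$. We keep the names $K$ and $k$, and write $\Theta^\pm=\Theta_\ell^\pm/\sigma_j$. Then
\[
K(s,x)=\frac{\al}{\Gamma(1-\al)}R_j^2\sigma_j^{-\al}s^{-1-\al},\qquad\al=\al(x).
\]
The annulus $U=\{\rho^2<|x|<\bar R\}$, with $\bar R=R_{j-1}/R_j$, contains the $j$-th site and meets no other. Let $V=U\cap\{r>\rho\}$. On $V\cap\{r<8\}$ we have $\al\le\hat\al$, with equality for $r\le1$. Hence $K$ and $a$ satisfy the hypotheses of Lemma \ref{ratchet} on $V$. Put
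\[
\Phi_1=(1+r^2)^{-1/2}+4-r^2/\bar R^2,\qquad f=-\Delta\Phi_1=3(1+r^2)^{-5/2}+6\bar R^{-2},
\]
so that $0\le\Phi_1\le5$ on $U$. We claim that
\begin{equation}\label{kout}
k(s,x)\le C\rho^2f(x)\qquad\text{for }x\in V,\ s\ge\rho^{-M-8}.
\end{equation}
For $r\le2$, \eqref{rk} gives $k\le Cr^{-2}(r^{-M}/s)^{1/2}\le C\rho^2$. For $r\ge2$ we have $\al=\frac12$ and $k\le C\bar R^{-2}s^{-1/2}$. This proves \eqref{kout}. If $j\in P_\ell$, the definition of $\check\al$ also gives
\begin{equation}\label{kin}
k(\Theta^+,x)\le C\rho^2\ \text{ for }r\le\rho,\qquad k(\Theta^-,x)\ge c\rho^{-9/2}\ \text{ for }r\le\rho-\rho^2 .
\end{equation}
Finally, if $\chi(\sigma)$ takes values in $[0,1]$ and has Lipschitz constant $1/s$, then
\begin{equation}\label{chi}
\cJ\chi\le Ck(s,x).
\end{equation}

The first lemma expresses that old particles keep their age.

\begin{lemma}\label{old}
We have $O_j\le O_{j-1}+C\rho$. If $j\in P_\ell$, then also $v\le O_{j-1}+C\rho$ for $r\le2\rho$ and $\Theta^-\le\sigma\le\Theta^+$.
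\end{lemma}
\begin{proof}
Let $s_1=(n_\ell-j+1)\Theta^+$ and $\chi=\min\{1,(\sigma-s_1)_+/\Theta^+\}$. By \eqref{order}, $a=1$ in $U$ for $\sigma\geq\Theta^-$. Put
\[
E=O_{j-1}+\chi(\sigma)+\rho^2/|x|+C\rho^2\Phi_1 .
\]
If $j\in P_\ell$, then \eqref{kout}--\eqref{chi} give $\cL E\le0$ in $(\Theta^-,s_1+\Theta^+)\times U$ for large $C$. On the outer sphere $v\le O_{j-1}\le E$. On the inner sphere and for $\sigma\ge s_1+\Theta^+$ we have $v\le1\le E$. So $v\le E$ in the cylinder. Both claims follow, since $E\le O_{j-1}+C\rho^2$ for $|x|\ge1$ and $\sigma\le s_1$.

If $j\in P_{\ell-1}$, we compare $v$ with $E+\rho/r$ on $V$ instead. The added term is harmonic, equals $1$ on the boundary of the target, and is at most $\rho/3$ for $|x|=1$.
\end{proof}

The second lemma expresses that a particle touching the target becomes old.

\begin{lemma}\label{target}
If $j\in P_\ell$, then $v\le O_{j-1}+C\rho$ for $r=\rho$ and $0<\sigma<\Theta^-$.
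\end{lemma}
\begin{proof}
Let $r_0=\rho-2\rho^2$. Define a radial function $\psi$ by $\psi=\rho$ for $r\le r_0$ and
\[
r^2\psi'(r)=8\rho\min\{1,(r-r_0)/\rho^2\}\qquad\text{for }r\ge r_0 .
\]
Then $\psi(\rho)\le C\rho$ and $\psi(2\rho)\ge1$. Moreover $0\le\Delta\psi\le C\rho^{-3}$, and $\Delta\psi=0$ for $r>\rho-\rho^2$. Since $\psi$ is nondecreasing and $a$ is nonincreasing in $r$, we have $\dv(aD\psi)\le\Lambda\Delta\psi$.Let $E=\psi$ for $\sigma<\Theta^-$, $E=0$ for $\Theta^-\le\sigma\le\Theta^+$, and $E=1$ for $\sigma>\Theta^+$. We have $\psi\ge\rho$ and $k(\Theta^+/2,x)\le C\rho^6k(\Theta^-,x)$. So, for $\sigma<\Theta^-$,
\[
\cJ E\le-\psi\,k(\Theta^-,x)+k(\Theta^+/2,x)\le-\tfrac12\rho\,k(\Theta^-,x).
\]
By \eqref{kin}, this is at most $-c\rho^{-7/2}$ wherever $\Delta\psi\neq0$. As $\rho$ is small, $\cL E\le0$ in $(0,\Theta^-)\times\{r<2\rho\}$. By Lemma \ref{old}, the inequality $v\le O_{j-1}+C\rho+E$ holds on the lateral boundary and for $\sigma\ge\Theta^-$. Hence it holds in the cylinder.
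\end{proof}

The third lemma expresses that young particles reach the target with probability at least $c\rho^\gamma$.

\begin{lemma}\label{young}
If $j\in P_\ell$ and $W\ge O_{j-1}$, then
\[
Y_j\le W+(1-c\rho^\gamma)(Y_{j-1}-W)_++C\rho .
\]
\end{lemma}
\begin{proof}
Let $s_2=\sigma_{j-1}/\sigma_j$, so that $\rho^{-M-8}\le s_2\le\Theta^-$ by \eqref{order}. The function $\Phi=\Phi_1+8(\rho^{-1}-r^{-1})$ satisfies $0\le\Phi\le C/\rho$ on $V$, and it increases in $r$ for $r\le2$. As in the previous proof, this gives $\dv(aD\Phi)\le-f$ on $V$.

Take $0\le\zeta\in C_0^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$. On its support $a=1$, and $|\Delta(\zeta/|x|)|\le Cf$ in $V$. By \eqref{kout} and \eqref{chi}, for large $C$ the function
\[
E=\min\{1,\sigma/s_2\}+\rho^2\zeta/|x|+C\rho^2\Phi
\]
satisfies $\cL E\le0$ in $(0,s_2)\times V$. With $w$ from Lemma \ref{ratchet} we claim that, in this cylinder,
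\[
v\le W+C\rho+(Y_{j-1}-W)_+(1-w)+E .
\]
The right-hand side is a supersolution. It dominates $v$ on the outer sphere, where $w=0$ and $v\le Y_{j-1}$. It dominates $v$ on the boundary of the target by Lemma \ref{target}. On the inner sphere and for $\sigma\ge s_2$ we have $E\ge1$. The claim follows from Lemma \ref{comp}.

For $|x|=1$ and $\sigma\le1$ we have $r\le5$, hence $w\ge c\rho^\gamma$ and $E\le C\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{old}, the number $W=O_{n_{\ell-1}}+Cm_\ell\rho_\ell$ dominates $O_{j-1}$ for all $j\in P_\ell$. Applying Lemma \ref{young} for each $j\in P_\ell$, we obtain
\begin{equation}\label{first}
Y_{n_\ell}\le O_{n_{\ell-1}}+Cm_\ell\rho_\ell+(1-c\rho_\ell^\gamma)^{m_\ell}\le O_{n_{\ell-1}}+\ve_\ell ,
\end{equation}
where $\ve_\ell=C\ell^{4\gamma-2}+\exp(-c\ell^{2\gamma})$.

Suppose that $\ell\ge\ell_0+2$. Lemma \ref{old} for $j\in P_{\ell-1}$ gives $O_{n_{\ell-1}}\le O_{n_{\ell-2}}+\ve_\ell$. By \eqref{order}, the ages in the definition of $O_{n_{\ell-2}}$ do not exceed $\sigma_{n_{\ell-2}}$. Thus $O_{n_{\ell-2}}\le Y_{n_{\ell-2}}$, and
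\begin{equation}\label{rec}
Y_{n_\ell}\le Y_{n_{\ell-2}}+2\ve_\ell\qquad(\ell\ge\ell_0+2).
\end{equation}
The series $\sum\ve_\ell$ converges, and its terms do not depend on $\ell_0$. We choose $\ell_0$ so large that $\sum_{\ell>\ell_0}\ve_\ell\le\frac18$.

For $v=1-u$ the boundary condition gives $Y_{n_{\ell_0}}=0$. For $v=u$ and $\ell=\ell_0+1$ it gives $O_{n_{\ell_0}}=0$, because $\Theta_{\ell_0+1}^-\ge2\sigma_{n_{\ell_0}}$ by \eqref{order}. So in this case $Y_{n_{\ell_0+1}}\le\ve_{\ell_0+1}$ by \eqref{first}.

It now follows from \eqref{rec} that, on the set
\[
\{1-\sigma_{n_\ell}\le t<1,\ |x|=R_{n_\ell}\},\qquad\ell>\ell_0,
\]
we have $u\ge\frac34$ if $\ell-\ell_0$ is even and $u\le\frac14$ if $\ell-\ell_0$ is odd. These sets shrink to the point $(1,0)$, and $u$ is continuous at each of their points. Hence the essential oscillation of $u$ is at least $\frac12$ in every neighbourhood of $(1,0)$.
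\end{proof}

\end{document}
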